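\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rn{\mathbb{R}^n}
\def\zz{\mathbb{Z}}
\def\cd{\mathcal{D}}
\def\ct{\mathcal{T}}
\def\cs{\mathcal{S}}
\def\ce{\mathcal{E}}
\def\ck{\mathcal{K}}
\def\ch{\mathcal{H}}
\def\cf{\mathcal{F}}
\def\one{\mathbf{1}}
\def\ls{\lesssim}
\def\sq{\square}
\def\wh{\widehat}
\def\wz{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\def\vp{\varepsilon}

\begin{document}

\title{\bf Pointwise Multipliers for Triebel--Lizorkin Spaces
$F^{0,b}_{p,q}(\rn)$ with Zero or Logarithmic Smoothness
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
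Secondary 42B35, 60G42. {\it Key words and phrases.} pointwise multiplier,
Triebel--Lizorkin space, logarithmic smoothness, Haar system, Carleson condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the pointwise multipliers of $F^{0,b}_{p,q}(\rn)$ for all
$p,q\in(1,\infty)$ and $b\in\mathbb R$. This includes the classical spaces
$F^0_{p,q}(\rn)$, for which Frazier and Jawerth observed in 1990 that boundedness
is not sufficient when $q\ne2$. Apart from boundedness, the conditions involve
only the moduli of the Haar coefficients of the multiplier. They are checked on
single dyadic boxes and contain no capacities, test functions or auxiliary
sequences. As applications, we show that the multiplier space of $F^0_{p,q}(\rn)$,
$q\neq2$, determines $(p,q)$ up to duality, that characteristic functions of open
sets already detect the exponent $p$, and we find the exact order of the multiplier
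norm of $e^{i\xi\cdot x}$.
\end{abstract}

\section{Introduction}

Which functions act by multiplication on a given function space? For the
Triebel--Lizorkin spaces $F^s_{p,q}(\rn)$ with $p,q\in(1,\infty)$ and $s>0$,
there is a well-developed theory. Strichartz \cite{St} treated Bessel potential
spaces with $s>n/p$, and Maz'ya and Shaposhnikova \cite{MS} treated them for all
$s>0$ by means of capacities. For general $q$, Franke \cite{Fr} settled the range
$s>n/p$ and Sickel \cite{Si} the range $0<s<n/p$. Duality transfers these results
to negative smoothness. See \cite{RS} for a systematic account, \cite{NS} for
Besov spaces, and \cite{BPV,Ca} for recent extensions to Lie groups.

Smoothness zero is different. For $q>2$ an element of $F^0_{p,q}(\rn)$ need not be
a function, and the size of its partial sums depends on cancellation between
frequencies. For $q=2$ the space is $L^p(\rn)$ and its multipliers are the bounded
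functions. Frazier and Jawerth \cite[Remark 13.2]{FJ} showed that for $q\ne2$ the
multiplier norms of $e^{i2^kx_1}$ are unbounded. The published characterizations
at smoothness zero that we know of all have $q=2$ or an integrability exponent outside
$(1,\infty)$. Examples are the results of Nakai and Yabuta \cite{NY} on bounded
mean oscillation, of Koch and Sickel \cite{KS} on $B^0_{\infty,1}$ and
$B^0_{\infty,\infty}$, and of Y.~Li, Sickel, Yang and Yuan \cite{LSYY2} on
endpoint Besov spaces. Our starting point is the article \cite{LSYY} of Z.~Li,
Sickel, Yang and Yuan. It characterizes the multipliers of $B^{0,b}_{p,\infty}(\rn)$
for $p=1$ and $p=\infty$, and gives necessary conditions and sufficient
conditions, which do not match, for $p\in(1,\infty)$.

In this article we solve the multiplier problem at smoothness zero for the whole
reflexive Triebel--Lizorkin scale, with arbitrary logarithmic smoothness
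(Theorem \ref{main}). The main difficulty is the case $p\ne q$. For $b=0$ the
following picture emerges.
\begin{itemize}
\item For $q>2$, a bounded function is a multiplier exactly when its Haar
coefficients satisfy a Carleson condition in $\ell^{q'}$ and certain testing
conditions on dyadic boxes. The case $q<2$ is dual to this one.
\item If $p\ge q>2$, the testing conditions come in two sets, one with exponent
$p$ and one with exponent $q$.
\item If $q>2$ and $p<q$, the second set is replaced by a packing condition for a
family of critical boxes. This condition cannot be omitted.
\item Two of the spaces $F^0_{p,q}(\rn)$ with $q\neq 2$ have the same multipliers
only if they are equal or dual to each other.
\end{itemize}
We use the Haar system throughout, and so the endpoints $p\in\{1,\infty\}$ and
$q\in\{1,\infty\}$ are not covered. Nor do we treat the spaces
$B^{0,b}_{p,\infty}(\rn)$ of \cite{LSYY}.

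The proof has two parts. A stopping time argument first reduces the problem to a
trace inequality for martingales in $L^p(\ell^q)$. We then attach to the multiplier
a family of measures on the dyadic tree, and split a test martingale into a drift
and a martingale with respect to each of them. Several tools are borrowed. The
splitting is a discrete Girsanov transformation; in two-weight theory it appears as
the disbalanced Haar system of Nazarov, Treil and Volberg \cite{NTV}. We also use
Maz'ya's truncation method \cite{MS}, the good-$\lambda$ method \cite{Bu},
Lenglart's domination argument \cite{Le}, and Sawyer's proof of weak type
inequalities \cite{Sa}. The testing conditions are modelled on those of Kerman and
Sawyer \cite{KeS}, and the potential defining critical boxes on the dyadic Wolff
potentials of \cite{COV}. The closest dyadic result known to us is that of Lai and
Treil \cite{LT} on paraproducts defined on weighted Lebesgue spaces. In our problem
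the norm of the domain is a norm of martingale differences, so one cannot pass to
nonnegative test functions.

Section \ref{s2} contains the notation and the Haar description of the spaces. The
results, including three groups of examples, are stated in Section \ref{s3}. They
are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{Notation and Dyadic Boxes}

Throughout, $p,q\in(1,\infty)$ and $b\in\mathbb R$, and a prime denotes the
conjugate exponent. The constants in $\ls$ and $\sim$ depend only on $n$ and on
the exponents involved.

Let $\cd_0$ consist of the cubes $\nu+[0,1)^n$, $\nu\in\zz^n$. We obtain $\cd_{k+1}$
by cutting each $J\in\cd_k$ into two halves $J_+$ and $J_-$, perpendicular to the
coordinate axis with number $(k\bmod n)+1$. The elements of
$\cd:=\bigcup_k\cd_k$ are called \emph{boxes}, and $k(J):=k$ for $J\in\cd_k$.
Thus $\cd_{nj}$ consists of the dyadic cubes of edge length $2^{-j}$. Put
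$$h_J:=\one_{J_+}-\one_{J_-},\qquad \la g\ra_J:=\frac1{|J|}\int_Jg,\qquad
\wh g_J:=\la gh_J\ra_J .$$
If $I\subsetneq J$, then $h_J(I)$ is the value of $h_J$ on $I$; otherwise
$h_J(I):=0$. A \emph{step function} is a finite linear combination of the $\one_J$.

For a sequence $c=(c_J)_{J\in\cd}$ let
$$A_q(c):=\Big(\sum_J|c_J|^q\one_J\Big)^{1/q},\qquad
\|c\|_{p,q}:=\|A_q(c)\|_{L^p(\rn)},$$
with the usual modification for $q=\infty$. We write $\|c\|_{p,q;Q}$ when only the
boxes $J\subseteq Q$ are used. Sequences are multiplied and divided termwise. The
next lemma is standard; compare \cite{FJ,Ve}.

\begin{lemma}\label{dual}
Let $r\in(1,\infty)$ and $s\in(0,\infty)$, and put $s':=\infty$ if $s\le1$. Then
$\|c\|_{r',s'}$ is comparable with the supremum of $\sum_J|c_Jd_J||J|$ over all
finitely supported $d$ with $\|d\|_{r,s}\le1$.
\end{lemma}

\begin{proof}
One direction is H\"older's inequality. For the other we may assume that $c$ is
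finitely supported. If $s>1$, take a nonnegative norming element $(u_k)$ in
$L^r(\ell^s)$, put $d_J:=\la u_{k(J)}\ra_J$ on the support of $c$, and use the
Fefferman--Stein maximal inequality. If $s\le1$, let $d:=\sum_{m\in\zz}d^m$, where
$d^m$ equals $2^{m(r'-1)}$ on the maximal boxes with $|c_J|>2^m$ and vanishes
elsewhere. Summing geometric series gives
$\|d\|^r_{r,s}\ls\|c\|_{r',\infty}^{r'}\ls\sum_J|c_J|d_J|J|$.
\end{proof}

The \emph{tent} of a box $Q$ is $\ct(Q):=\{I\in\cd:I\subsetneq Q\}$. A union of
tents is called a \emph{tent set}. It is the disjoint union of its maximal tents
$\ct(Q)$, and these boxes $Q$ are its \emph{tops}. For a real sequence $\beta$ define
$$\beta^\circ_I:=\sum_{J\supsetneq I}\beta_Jh_J(I),\qquad
\beta^*_I:=\max_{J\supsetneq I}\big(|\beta^\circ_J|+|\beta_J|\big),\qquad
\beta^\sq_I:=\Big(\sum_{J\supsetneq I}\beta_J^2\Big)^{1/2}.$$
All three vanish on $\cd_0$. The last two increase as $I$ shrinks and take the same
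value at $J_+$ and $J_-$. Hence $\{\beta^*>x\}$ and $\{\beta^\sq>x\}$ are tent sets
for $x>0$. The map $\beta\mapsto\beta^*$ is subadditive, and
\begin{equation}\label{basic}
|\beta^\circ_I|\le\beta^*_I\le3\max_{J\supseteq I}|\beta^\circ_J|,\qquad
\beta^*_{J_\pm}\le\beta^*_J+|\beta_J|.
\end{equation}
Suppose that $I\subsetneq P\subseteq Q$, that $\gamma_J=\beta_J$ for
$P\subseteq J\subseteq Q$, and that $\gamma_J=0$ for the other boxes
$J\supsetneq I$. Since $\gamma^\circ_J=\beta^\circ_J-\beta^\circ_Q$ for
$P\subseteq J\subseteq Q$, we have
\begin{equation}\label{seg}
\beta^*_{P_\pm}-\beta^*_Q\le\gamma^*_I\le2\beta^*_I .
\end{equation}

\subsection{Triebel--Lizorkin Spaces with Logarithmic Smoothness}

Let $\varphi_0$ be smooth, real and radial, equal to $1$ for $|\xi|\le1$ and to $0$
for $|\xi|\ge3/2$. Let $S_0$ and $S_k$, $k\ge1$, be the Fourier multipliers with
symbols $\varphi_0$ and $\varphi_0(2^{-k}\cdot)-\varphi_0(2^{-k+1}\cdot)$.
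The space $F^{0,b}_{p,q}=F^{0,b}_{p,q}(\rn)$ consists of all $g\in\cs'(\rn)$ with
$$\|g\|_{F^{0,b}_{p,q}}:=\Big\|\Big(\sum_{k\ge0}(1+k)^{bq}|S_kg|^q\Big)^{1/q}
\Big\|_{L^p}<\infty,$$
and $F^0_{p,q}:=F^{0,0}_{p,q}$. The space $\cs(\rn)$ is dense in $F^{0,b}_{p,q}$,
whose dual is $F^{0,-b}_{p',q'}$; see \cite[Section 3.1]{FL}. Put
\begin{equation}\label{w}
w_J:=(1+k(J))^b .
\end{equation}
For $b=0$ the following lemma is contained in \cite[Chapter 2]{Tr}.

\begin{lemma}\label{haar}
For $g\in L^2(\rn)$,
$\ \|g\|_{F^{0,b}_{p,q}}\sim\big(\sum_{Q\in\cd_0}|\la g\ra_Q|^p\big)^{1/p}
+\|w\wh g\|_{p,q}$.
\end{lemma}

\begin{proof}
Let $E_j$ be the conditional expectation with respect to $\cd_{nj}$, and put
$D_0:=E_0$ and $D_j:=E_j-E_{j-1}$. The operators $S_kD_j$ and their adjoints
$D_jS_k$ have norm $O(2^{-|j-k|/2})$ on $L^2$. For $k\le j$ this follows from the
Poincar\'e inequality. For $k>j$ it follows from the vanishing integral of the
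kernel of $S_k$ and from
$\|E_jg(\cdot-y)-E_jg\|_2\ls(2^j|y|)^{1/2}\|g\|_2$.

Both $S_k$ and $D_j$ are dominated by the Hardy--Littlewood maximal operator. By
the Fefferman--Stein inequality and interpolation, there is an $\vp>0$ such that
$(g_j)\mapsto(S_{j+l}D_jg_j)$ and $(g_j)\mapsto(D_{j+l}S_jg_j)$ have norm
$O(2^{-\vp|l|})$ on $L^p(\ell^q)$; terms with negative index are zero. Now write
$$S_kg=\sum_jS_kD_j(D_jg),\qquad D_jg=\sum_kD_jS_k(S_{k-1}+S_k+S_{k+1})g,$$
and use $(1+k)^b\le(1+|j-k|)^{|b|}(1+j)^b$. This shows that $S_k$ may be replaced by
$D_k$ in the norm. Finally, for $j\ge1$, each of the functions $|D_jg|$ and
$(\sum_{n(j-1)\le k(J)<nj}|\wh g_J|^q\one_J)^{1/q}$ is dominated by the maximal
function of the other.
\end{proof}

\subsection{The Multiplier Space $M(F^{0,b}_{p,q}(\rn))$}

We say that $f\in\cs'(\rn)$ belongs to $M(F^{0,b}_{p,q})$ if
$\|fg\|_{F^{0,b}_{p,q}}\le C\|g\|_{F^{0,b}_{p,q}}$ for all $g\in\cs(\rn)$. The least
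$C$ is the norm of $f$. Multiplication then extends to the whole space by density.

\begin{lemma}\label{form}
We have $M(F^{0,b}_{p,q})=M(F^{0,-b}_{p',q'})\hookrightarrow L^\infty(\rn)$.
For $f\in L^\infty(\rn)$, the multiplier norm is comparable with the least $C$ such
that, for all step functions $g$ and $u$,
\begin{equation}\label{bil}
\Big|\int fgu\Big|\le C\|g\|_{F^{0,b}_{p,q}}\|u\|_{F^{0,-b}_{p',q'}} .
\end{equation}
\end{lemma}

\begin{proof}
By duality the multiplier norm is comparable with the best constant in \eqref{bil}
for Schwartz functions, where the integral means $\la f,gu\ra$. This gives the
equality of the two spaces. If $f$ is locally bounded, mollification of $g$ and $u$
transfers \eqref{bil} to step functions. The choice $g=u=h_J$ and Lemma \ref{haar}
then give $|\la f\ra_J|\ls C$ for all $J$, so $\|f\|_\infty\ls C$. By translation
invariance this applies uniformly to the mollifications of an arbitrary multiplier,
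which is therefore bounded. Conversely, the Haar series of a Schwartz function
converges in $L^2$ and, by Lemma \ref{haar}, in both spaces. So for bounded $f$,
\eqref{bil} passes from step functions to Schwartz functions.
\end{proof}

\section{Pointwise Multiplier Space of $F^{0,b}_{p,q}(\rn)$}\label{s3}

\subsection{The Characterization}

In the definitions below, $a$ is a nonnegative sequence and $w$ may be any positive
sequence. For a box $Q$ put
$$F_Q:=\Big(\sum_{I\subsetneq Q}a_I^q\one_I\Big)^{1/q},\qquad
\rho_{r,Q}:=\la F_Q^r\ra_Q,\qquad\delta_{r,Q}:=\la F_Q^r\,h_Q\ra_Q .$$
Let $\wz r:=r/(r-2)$ if $r>2$, and $\wz r:=\infty$ if $r\le2$.

\begin{definition}
Let $r\in(1,\infty)$. The sequence $a$ satisfies the \emph{testing conditions}
$(\mathrm T_r)$ if, for every box $Q$,
\begin{align}
\rho_{r,Q}&\le w_Q^r,\label{Ta}\\
\|\delta_r/w\|_{r',q';Q}^{r'}&\le\rho_{r,Q}|Q|,\label{Tb}\\
\|\rho_r/w^2\|_{\wz r,\wz q;Q}^{\wz r}&\le\rho_{r,Q}|Q|
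\qquad(\text{required only if }r>2).\label{Tc}
\end{align}
\end{definition}

For $p<q$ one more condition is needed. Assume that all $\rho_{p,Q}$ are finite.
Put $\psi(s):=\min\{s^p,s^q\}$ and, for $t>0$,
$$\rho_J(t):=\la\psi(tF_J)\ra_J,\qquad\delta_J(t):=\la\psi(tF_J)h_J\ra_J,$$
\begin{equation}\label{pi}
\pi_J(t):=\min\bigg\{1,\ \frac1{\rho_J(t)}\Big(\frac{|\delta_J(t)|}{tw_J}\Big)^{q'}
+\Big(\frac{\rho_J(t)}{(tw_J)^q}\Big)^{\wz q-1}\bigg\}.
\end{equation}
Here $\pi_J(t):=0$ if $\rho_J(t)=0$, and $x^\infty$ means $0$ for $x<1$ and $1$ for
$x\ge1$. For a box $R$, let $\ce(R,t)$ be the family of maximal boxes
$P\subseteq R$ with $\sum_{P\subseteq J\subseteq R}\pi_J(t)\ge1$.

\begin{definition}
Let $\theta:=2^{-q-2}$. A box $R$ is \emph{$t$-critical} if
$$\sum_{P\in\ce(R,t)}\rho_P(t)|P|>\theta\rho_R(t)|R| .$$
Let $\mathcal C_m(Q)$ be the family of maximal $2^m$-critical boxes contained in
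$Q$. The sequence $a$ satisfies the \emph{packing condition} (P) if, for every
box $Q$,
$$\sum_{m\in\zz}\ \sum_{R\in\mathcal C_m(Q)}\rho_R(2^m)|R|\le|Q| .$$
\end{definition}

\begin{definition}
We call $a$ \emph{$(p,q,w)$-admissible} if either $p\ge q$ and $a$ satisfies
$(\mathrm T_p)$ and $(\mathrm T_q)$, or $p<q$ and $a$ satisfies $(\mathrm T_p)$ and
(P). Put
$$[a]_{p,q,w}:=\inf\{\lambda>0:\ a/\lambda\text{ is $(p,q,w)$-admissible}\}.$$
\end{definition}

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$ and $b\in\mathbb R$, and let $w$ be as in \eqref{w}. A
distribution $f$ belongs to $M(F^{0,b}_{p,q}(\rn))$ if and only if
$f\in L^\infty(\rn)$ and
$$\|f\|_{L^\infty}+\big[w|\wh f|\big]_{p,q,w}+\big[|\wh f|/w\big]_{p',q',1/w}<\infty .$$
This quantity is equivalent to $\|f\|_{M(F^{0,b}_{p,q})}$.
\end{theorem}

The core of the proof is a trace theorem. Let $K_{p,q}(a)=K_{p,q}(a;w)$ be the least
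constant such that, for all finitely supported real $\beta$,
\begin{equation}\label{trace}
\|a\beta^*\|_{p,q}\le K_{p,q}(a)\|w\beta\|_{p,q}.
\end{equation}

\begin{theorem}\label{tr}
Let $p,q\in(1,\infty)$. There are $c,C>0$ with the following property, for all
$a\ge0$ and all positive sequences $w$. If $a$ is $(p,q,w)$-admissible, then
$K_{p,q}(a)\le C$. If $K_{p,q}(a)\le c$, then $a$ is $(p,q,w)$-admissible. In
particular, $K_{p,q}(a)\sim[a]_{p,q,w}$.
\end{theorem}

\begin{remark}
A martingale can become large where $a$ is large in two ways. It can drift towards
the heavier half of each box, or it can fluctuate like a random walk. Condition
\eqref{Tb} and the first term in \eqref{pi} control the drift. Condition \eqref{Tc}
and the second term in \eqref{pi} control the fluctuation. Roughly speaking, a box is
$t$-critical if the height $t$ can be reached cheaply inside it; see Lemma \ref{local}.
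\end{remark}

\subsection{The Classical Case $b=0$}

When $b=0$, one of the two brackets in Theorem \ref{main} reduces to a Carleson
condition. Since $M(F^0_{p,q})=M(F^0_{p',q'})$ and $M(F^0_{p,2})=L^\infty$, it
suffices to consider $q>2$.

\begin{corollary}\label{b0}
Let $p\in(1,\infty)$ and $q\in(2,\infty)$. Then
$$\|f\|_{M(F^0_{p,q})}\sim\|f\|_{L^\infty}+\sup_{Q\in\cd}\Big(\frac1{|Q|}
\sum_{J\subseteq Q}|\wh f_J|^{q'}|J|\Big)^{1/q'}+\big[|\wh f|\big]_{p,q,1},$$
and $M(F^0_{p,q})\hookrightarrow M(F^0_{r,q})$ for $1<r<p$. If $p\ge q$, then a
bounded $f$ is a multiplier if and only if the above supremum is finite and, with
$a=|\wh f|$, for both $r=p$ and $r=q$ and uniformly in $Q\in\cd$,
$$\int_Q\Big(\sum_{J\subseteq Q}|\delta_{r,J}|^{q'}\one_J\Big)^{\frac{r'}{q'}}
+\int_Q\Big(\sum_{J\subseteq Q}\rho_{r,J}^{\frac q{q-2}}\one_J\Big)^{\frac{r(q-2)}{q(r-2)}}
\le C_f\int_QF_Q^r .$$
\end{corollary}

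For $p<q$ the packing condition is really needed.

\begin{proposition}\label{needP}
Let $q>2$, $1<p<q$ and $b=0$. There is an $f\in L^\infty(\rn)\setminus M(F^0_{p,q})$
such that the supremum in Corollary \ref{b0} is finite and $|\wh f|$ satisfies
$(\mathrm T_p)$.
\end{proposition}

\subsection{Examples}

We consider the three classes of examples studied in \cite{LSYY}. Put
$\varkappa:=\frac12-\frac1q$.

\subsubsection*{Characteristic functions of open sets}

\begin{theorem}\label{sets}
Let $q\in(2,\infty)$ and $p_0\in(1,\infty)$. There is an open set $E\subset\rn$ such
that, for $p\in(1,\infty)$, one has $\one_E\in M(F^0_{p,q})$ if and only if $p\le p_0$.
\end{theorem}

\subsubsection*{Continuous functions}

\begin{corollary}\label{dini}
Let $f$ be bounded, with modulus of continuity $\omega_f$. If
$\int_0^1\omega_f(t)^{\min\{q,q'\}}\,\frac{dt}t<\infty$, then $f\in M(F^0_{p,q})$
for every $p\in(1,\infty)$.
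\end{corollary}

\subsubsection*{Exponentials}

The following is the sharp form of the observation of Frazier and Jawerth.

\begin{theorem}\label{expo}
Let $p,q\in(1,\infty)$, $b\in\mathbb R$, $\xi\in\rn$ and $\ell:=\ln(e+|\xi|)$. Then
$$\|e^{i\xi\cdot x}\|_{M(F^{0,b}_{p,q})}\sim
\begin{cases}\ell^{\max\{|b|,|\varkappa|\}}&\text{if }b\ne\varkappa,\\
[\ell\ln(1+\ell)]^{|\varkappa|}&\text{if }b=\varkappa.\end{cases}$$
\end{theorem}

\begin{corollary}\label{rigid}
Let $p_1,q_1,p_2,q_2\in(1,\infty)$. Then $M(F^0_{p_1,q_1})=M(F^0_{p_2,q_2})$ if and
only if $(p_2,q_2)=(p_1,q_1)$, or $(p_2,q_2)=(p_1',q_1')$, or $q_1=q_2=2$.
\end{corollary}

\section{Proofs of the Results in Section \ref{s3}}\label{s4}

We first note some properties of $K_{p,q}(a)$. It is monotone and subadditive in
$a$, and it is the supremum of the constants of the restrictions of $a$ to the unit
cubes. By Fatou's lemma, \eqref{trace} extends to all real $\beta$. By Khintchine's
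inequality, $\beta^\sq_I\ls\mathbb E(\epsilon\beta)^*_I$ for independent random signs
$\epsilon_J$. Hence
\begin{equation}\label{trsq}
\|a\beta^\sq\|_{p,q}\ls K_{p,q}(a)\|w\beta\|_{p,q}.
\end{equation}
Taking $\beta$ supported on the single box $Q$ gives
\begin{equation}\label{one}
\rho_{p,Q}\le K_{p,q}(a)^pw_Q^p .
\end{equation}

\subsection{Reduction to the Trace Inequality}

\begin{proposition}\label{red}
For $f\in L^\infty(\rn)$ and $w$ as in \eqref{w},
$$\|f\|_{M(F^{0,b}_{p,q})}\sim\|f\|_{L^\infty}+K_{p,q}\big(w|\wh f|;w\big)
+K_{p',q'}\big(|\wh f|/w;1/w\big).$$
\end{proposition}

\begin{proof}
For step functions $g$ and $u$, summation over the generations gives
$$\int fgu=\sum_{Q\in\cd_0}\la f\ra_Q\la g\ra_Q\la u\ra_Q
+\sum_J\Big(\la f\ra_J\wh g_J\wh u_J+\wh f_J\la g\ra_J\wh u_J
+\wh f_J\wh g_J\la u\ra_J\Big)|J| .$$
We may take $g$ and $u$ real. By Lemma \ref{haar}, the terms containing means of $f$
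satisfy \eqref{bil} with $C\ls\|f\|_\infty$. For $J\subseteq Q\in\cd_0$ we have
$\la g\ra_J=\la g\ra_Q+(\wh g)^\circ_J$. So \eqref{one} and \eqref{trace} give
$$\big\|(w_J\wh f_J\la g\ra_J)_J\big\|_{p,q}\ls
\big(\|f\|_\infty+K_{p,q}(w|\wh f|;w)\big)\|g\|_{F^{0,b}_{p,q}} .$$
The last term is symmetric to this one. This proves the upper bound.

For the lower bound, by Lemma \ref{form} it suffices to estimate
$K_{p,q}(w|\wh f|;w)$. Let $\beta$ be real and finitely supported. Select the
maximal boxes $P$ with $\beta^\circ_P\ne0$. Inside each selected $P$, select the
maximal boxes $P'$ with $|\beta^\circ_{P'}|>2|\beta^\circ_P|$, and continue. Let
$m(J)$ be the number of selected boxes containing $J$. For a finitely supported $d$
and $m\ge1$ put
$$g^m:=\sum_{m(J)=m-1}\beta_Jh_J,\qquad u^m:=\sum_{m(I)=m}d_Ih_I .$$
Let $m(I)=m\ge1$, and let $P$ be the smallest selected box containing $I$. On $P$
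the function $g^m$ is constant. Its value $v_I$ is $\beta^\circ_P$ if $m=1$, and
otherwise $\beta^\circ_P-\beta^\circ_{P^-}$, where $P^-$ is the preceding selected
box. By \eqref{basic},
$$|v_I|\ge\tfrac12|\beta^\circ_P|\ge\tfrac14\max_{J\supseteq I}|\beta^\circ_J|
\ge\tfrac1{12}\beta^*_I .$$
If $m(I)=0$, then $\beta^*_I=0$. With independent random signs $\epsilon_m$,
$$\sum_{m(I)\ge1}\wh f_Iv_Id_I|I|=\sum_m\int fg^mu^m
=\mathbb E\int f\Big(\sum_m\epsilon_mg^m\Big)\Big(\sum_m\epsilon_mu^m\Big).$$
By Lemmas \ref{haar} and \ref{form}, the modulus of the right side is
$\ls\|f\|_{M(F^{0,b}_{p,q})}\|w\beta\|_{p,q}\|d/w\|_{p',q'}$. Lemma \ref{dual}
completes the proof.
\end{proof}

\subsection{Measures on the Tree of Boxes}

From here to the end of Subsection \ref{nec}, $w$ is any positive sequence.

Let $\Phi$ be continuous and increasing with $\Phi(0)=0$. Put
$\rho_J:=\la\Phi(F_J)\ra_J$, assumed finite, and $\delta_J:=\la\Phi(F_J)h_J\ra_J$.
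Define a positive measure $\mu$ on the countable set $\cd$ by $\mu(\cd_0):=0$ and
$$\mu(\{I\}):=\int_I\big[\Phi(F_J)-\Phi(F_I)\big]\qquad\text{for }I\in\{J_+,J_-\}.$$
We write $\mu_r$ for $\Phi(s)=s^r$ and $\mu^t$ for $\Phi(s)=\psi(ts)$. For
$\Omega\subset\cd$ let $F_\Omega:=A_q(a\one_\Omega)$. Telescoping shows that, for a
tent set $\Omega$ with tops $Q$,
\begin{equation}\label{mu1}
\mu(\Omega)=\sum_Q\rho_Q|Q|=\int\Phi(F_\Omega),
\end{equation}
and that, for $c\ge0$,
\begin{equation}\label{mu2}
\int h_J(I)\,d\mu(I)=\delta_J|J|,\qquad
\int\sum_{J\supsetneq I}c_J\,d\mu(I)=\sum_Jc_J\rho_J|J| .
\end{equation}
In particular, for $x>0$,
\begin{equation}\label{cheb}
x^r\mu_r(\beta^*>x)\le\|a\beta^*\|_{r,q}^r,\qquad
x^r\mu_r(\beta^\sq>x)\le\|a\beta^\sq\|_{r,q}^r .
\end{equation}
Since $2^p\psi(s)\le\psi(2s)\le2^q\psi(s)$ when $p<q$, tent sets then satisfy
\begin{equation}\label{grow}
2^p\mu^t(\Omega)\le\mu^{2t}(\Omega)\le2^q\mu^t(\Omega).
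\end{equation}

Let $\sigma_J:=\delta_J/\rho_J$, with $0/0:=0$. We split $\beta^\circ=D+N$, where
\begin{equation}\label{split}
D_I:=\sum_{J\supsetneq I}\beta_J\sigma_J,\qquad
N_I:=\sum_{J\supsetneq I}\beta_J\big(h_J(I)-\sigma_J\big).
\end{equation}
The function $I\mapsto h_J(I)-\sigma_J$ has $\mu$-mean zero on $\ct(J)$, and the
integral of its square over $\ct(J)$ is at most $\rho_J|J|$. So the partial sums of
$N$ over $k(J)<k$ form a $\mu$-martingale. The $k$-th $\sigma$-algebra is generated
by the tents $\ct(J)$, $J\in\cd_k$, and the singletons $\{I\}$, $k(I)\le k$.
Kolmogorov's inequality gives
\begin{equation}\label{kol}
\mu\Big(\Big\{I:\max_{J\supseteq I}|N_J|>x\Big\}\Big)\le x^{-2}\sum_J\beta_J^2\rho_J|J| .
\end{equation}

\begin{lemma}\label{gir}
For real $\beta$ and $x>0$,
$$\mu(\beta^*>x)\ls\sum_J\Big(|\delta_J|\frac{|\beta_J|}x
+\rho_J\min\Big\{1,\frac{\beta_J^2}{x^2}\Big\}\Big)|J| .$$
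\end{lemma}

\begin{proof}
The tents of the boxes with $|\beta_J|>x$ have total measure at most
$\sum_{|\beta_J|>x}\rho_J|J|$. So we may replace these $\beta_J$ by zero. By
\eqref{basic}, $\beta^*_I>x$ implies $\max_{J\supseteq I}|N_J|>x/6$ or
$\sum_{J\supsetneq I}|\beta_J\sigma_J|>x/6$. Apply \eqref{kol} in the first case,
and Chebyshev's inequality with \eqref{mu2} in the second.
\end{proof}

For a given $\beta$ we always write $\Omega_m:=\{\beta^*>2^m\}$, $m\in\zz$. Clearly
\begin{equation}\label{level}
A_q(a\beta^*)^q\sim\sum_m\big(2^mF_{\Omega_m}\big)^q .
\end{equation}
Define $\beta^{[m]}_J:=\operatorname{sgn}(\beta_J)\min\{|\beta_J|,2^m\}$ if
$J\notin\Omega_m$ and $J_\pm\in\Omega_{m-1}$, and $\beta^{[m]}_J:=0$ otherwise. This
sequence is supported on the boxes contained in tops of $\Omega_{m-1}$.

\begin{lemma}\label{block}
We have $(\beta^{[m]})^*>2^{m-1}$ on $\Omega_m$, and
$\sum_m|\beta_J^{[m]}|^q\ls|\beta_J|^q$ for every $J$.
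\end{lemma}

\begin{proof}
Let $I\in\Omega_m$. Let $P\subseteq Q$ be the tops of $\Omega_m$ and $\Omega_{m-1}$
that contain $I$. Among the boxes $J\supsetneq I$, the first case of the definition
applies exactly when $P\subseteq J\subseteq Q$. If one of these coefficients is
truncated, then $(\beta^{[m]})^*_I\ge2^m$. If not, \eqref{seg} gives
$(\beta^{[m]})^*_I>2^m-2^{m-1}$.

If $\beta^{[m]}_J\ne0$, then $\beta_J^*\le2^m<2(\beta_J^*+|\beta_J|)$ by
\eqref{basic}. At most two such $m$ satisfy $2^m>|\beta_J|$, and the others
contribute a geometric series.
\end{proof}

The next lemma explains the definition of critical boxes.

\begin{lemma}\label{local}
Let $p<q$ and $t>0$, and let $R$ be a box. All sequences in this lemma are
supported on $\{J:J\subseteq R\}$.
\begin{enumerate}
\item[\rm(i)] If $R$ is not $t$-critical, then every $\beta$ satisfies
$$\mu^t(\beta^*>t/2)\le2\theta\rho_R(t)|R|+C\|w\beta\|_{q,q}^q .$$
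\item[\rm(ii)] If $R$ is $t$-critical, then there is a $\beta$ such that, with
$c_0:=\sqrt{\theta/32}$,
$$\|w\beta\|^q_{q,q}\le2\rho_R(t)|R|,\qquad
\mu^t(\beta^*+\beta^\sq>c_0t)\ge\tfrac\theta2\rho_R(t)|R| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $t$. Let $\Xi$ be the tent set with tops $\ce(R,t)$. Then $R$
is critical exactly when $\mu(\Xi)>\theta\rho_R|R|$.

(i) Let $\mathcal G$ consist of the $J\subseteq R$ with
$\sum_{J\subseteq J'\subseteq R}\pi_{J'}<1$, and put $\gamma:=\beta\one_{\mathcal G}$.
Then $\gamma^*=\beta^*$ outside $\Xi$, and
$\sum_{J\in\mathcal G}\pi_J\rho_J|J|\le\rho_R|R|$ by \eqref{mu2}. For
$J\in\mathcal G$ we have $\pi_J<1$, so $\pi_J$ equals the sum in \eqref{pi}. We claim
that, for every $\vp>0$,
$$|\delta_J|\frac{|\gamma_J|}t+\rho_J\min\Big\{1,\frac{\gamma_J^2}{t^2}\Big\}
\le\vp\pi_J\rho_J+C_\vp|w_J\gamma_J|^q .$$
For the first term this is Young's inequality with exponents $q'$ and $q$. If $q>2$,
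the second term is handled by Young's inequality with exponents $\wz q$ and $q/2$,
because
$$\big(\rho_J/(tw_J)^2\big)^{\wz q}=\rho_J\big(\rho_J/(tw_J)^q\big)^{\wz q-1}.$$
If $q\le2$, then $\rho_J<(tw_J)^q$, and we use $\min\{1,s^2\}\le s^q$. Now apply
Lemma \ref{gir} to $\gamma$, choose $\vp$ small, and add $\mu(\Xi)\le\theta\rho_R|R|$.

(ii) For $J\subseteq R$ with $J\notin\Xi$, put
$\beta_J:=\pm(\rho_J\pi_J)^{1/q}/w_J$, with the sign chosen so that
$\beta_J\delta_J\ge0$. Put $\beta_J:=0$ otherwise. Along any chain of such boxes the
$\pi_J$ sum to at most $2$. Hence \eqref{mu2} gives the bound for $\|w\beta\|_{q,q}$.

Let $J$ be such a box with $\pi_J>0$, and put $\eta:=\rho_J/(tw_J)^q$ and
$s:=|\beta_J|/t=(\eta\pi_J)^{1/q}$. The two summands in \eqref{pi} are
$|\sigma_J|^{q'}\eta^{q'-1}$ and $\eta^{\wz q-1}$, and one of them is at least
$\pi_J/2$. If it is the first, then $s|\sigma_J|\ge\pi_J/2$. If it is the second and
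$q>2$, then $s^2\ge(\pi_J/2)^{1-2/q}\pi_J^{2/q}\ge\pi_J/2$. If it is the second and
$q\le2$, then $\eta\ge1$ and $\pi_J=1$, so $s\ge1$. In all cases
$s|\sigma_J|+s^2\ge\pi_J/2$. With the notation \eqref{split}, we get
$$D_I/t+(\beta^\sq_I/t)^2\ge1/2\qquad(I\in\Xi).$$
Suppose that $I\in\Xi$ and $\beta^*_I+\beta^\sq_I\le c_0t$. As $c_0\le1/16$, it
follows that $|N_I|\ge D_I-|\beta^\circ_I|>t/4$. For these $I$, the value $N_I$ does
not change if we restrict $\beta$ to the boxes with $\beta^\sq_{J_\pm}\le c_0t$. By
\eqref{mu2}, the restricted sequence satisfies
$\sum\beta_J^2\rho_J|J|\le c_0^2t^2\rho_R|R|$. So by \eqref{kol} these $I$ have
measure at most $16c_0^2\rho_R|R|=\frac\theta2\rho_R|R|$. Since
$\mu(\Xi)>\theta\rho_R|R|$, (ii) follows.
\end{proof}

\subsection{Sufficient Conditions}

In this subsection $\beta$ is real and finitely supported.

\begin{lemma}\label{weak}
Suppose that $a$ satisfies $(\mathrm T_r)$. If $r>2$ or $r\ge q$, then
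\begin{equation}\label{wsq}
\sup_{x>0}x^r\mu_r(\beta^\sq>x)\ls\|w\beta\|_{r,q}^r\qquad\text{for all }\beta .
\end{equation}
For any $r\in(1,\infty)$, \eqref{wsq} and $(\mathrm T_r)$ imply
\begin{equation}\label{wmax}
\sup_{x>0}x^r\mu_r(\beta^*>x)\ls\|w\beta\|_{r,q}^r\qquad\text{for all }\beta .
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $r$. Both suprema are finite by \eqref{Ta}. If $q\le r\le2$,
then \eqref{mu2} and \eqref{Ta} give
$$\int(\beta^\sq)^r\,d\mu\le\sum_J|\beta_J|^r\rho_J|J|\le\|w\beta\|^r_{r,r}
\le\|w\beta\|^r_{r,q}.$$
Let $r>2$, and let $Q$ be a top of $\{\beta^\sq>x\}$. If $I\in\ct(Q)$ and
$\beta^\sq_I>2x$, then $\sum_{I\subsetneq J\subseteq Q}\beta_J^2>x^2$. By
H\"older's inequality and \eqref{Tc}, these $I$ have measure at most
$$x^{-2}\sum_{J\subseteq Q}\beta_J^2\rho_J|J|
\le x^{-2}\|w\beta\|^2_{r,q;Q}(\rho_Q|Q|)^{1-2/r}.$$
The tops are disjoint, so summing with H\"older's inequality gives
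$$\mu(\beta^\sq>2x)\le x^{-2}\|w\beta\|_{r,q}^2\,\mu(\beta^\sq>x)^{1-2/r}.$$
Multiply by $x^r$ and take the supremum to obtain \eqref{wsq}.

Now let $Q$ be a top of $\{\beta^*>x\}$, and let $\vp>0$. Let $\gamma$ be the
restriction of $\beta$ to the boxes $J\subseteq Q$ with $\beta^\sq_{J_\pm}\le\vp x$.
Then $\gamma^\sq\le\vp x$. If $I\in\ct(Q)$, $\beta^*_I>2x$ and
$\beta^\sq_I\le\vp x$, then $\gamma^*_I>x$ by \eqref{seg}. By Lemma \ref{gir},
\eqref{Tb} and \eqref{mu2},
$$\mu(\gamma^*>x)\ls x^{-1}\|w\beta\|_{r,q;Q}(\rho_Q|Q|)^{1/r'}+\vp^2\rho_Q|Q| .$$
Summing over $Q$, we obtain
$$\mu(\beta^*>2x)\le\mu(\beta^\sq>\vp x)
+Cx^{-1}\|w\beta\|_{r,q}\,\mu(\beta^*>x)^{1/r'}+C\vp^2\mu(\beta^*>x).$$
So the supremum $B$ in \eqref{wmax} satisfies
$2^{-r}B\le C_\vp\|w\beta\|_{r,q}^r+C\|w\beta\|_{r,q}B^{1/r'}+C\vp^2B$.
A small $\vp$ gives \eqref{wmax}.
\end{proof}

\begin{lemma}\label{two}
Let $p\ge q$. Suppose that, for $r=p$ and $r=q$,
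\begin{equation}\label{strong}
\int(\beta^*)^r\,d\mu_r\ls\|w\beta\|^r_{r,q}\qquad\text{for all }\beta .
\end{equation}
Then $K_{p,q}(a)\ls1$.
\end{lemma}

\begin{proof}
Since $\mu_q(\{I\})=a_I^q|I|$ for $I\notin\cd_0$, the case $r=q$ of \eqref{strong}
says that $K_{q,q}(a)\ls1$. So let $s:=p/q>1$. By duality it suffices to show that
$$\sum_I(a_I\beta_I^*)^q\la z\ra_I|I|\ls\|w\beta\|^q_{p,q}
\qquad\text{for }z\ge0,\ \|z\|_{s'}=1 .$$
Select the unit cubes on which $z$ is not zero almost everywhere. Inside each
selected $P$, select the maximal boxes $P'$ with $\la z\ra_{P'}>2\la z\ra_P$, and
continue. Let $\ck(P)$ consist of the boxes whose smallest selected superset is $P$.
Let $z^\star$ be the maximal function of $z$ over boxes. The $P'$ cover at most half
of $P$, so $\sum_P\la z\ra_P^{s'}|P|\ls\|z^\star\|_{s'}^{s'}\ls1$.

For $I\in\ck(P)$ we have $\la z\ra_I\le2\la z\ra_P$ and
$\beta_I^*\le\beta_P^*+(\beta\one_{\ck(P)})^*_I$. Since $K_{q,q}(a)\ls1$, the second
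summand contributes at most a constant times
$$\sum_P\la z\ra_P\sum_{J\in\ck(P)}|w_J\beta_J|^q|J|\le\int A_q(w\beta)^qz^\star
\ls\|w\beta\|^q_{p,q}.$$
By H\"older's inequality, the first summand contributes at most a constant times
$$\sum_P\la z\ra_P(\beta_P^*)^q\int_PF_{\ck(P)}^q
\ls\Big(\sum_P(\beta_P^*)^p\int F^p_{\ck(P)}\Big)^{1/s}.$$
Unit cubes do not contribute, because $\beta^*$ vanishes there. For other $P$, the
boxes of $\ck(P)$ containing a given point are consecutive. Telescoping and
$(x+y)^s-y^s\ge x^s$ give $\int F_{\ck(P)}^p\le\mu_p(\ck(P))$. As
$\beta^*_P\le\beta^*_I$ for $I\in\ck(P)$, the last expression is at most
$(\int(\beta^*)^pd\mu_p)^{1/s}\ls\|w\beta\|^q_{p,q}$.
\end{proof}

\begin{proposition}\label{suf1}
If $p\ge q$ and $a$ satisfies $(\mathrm T_p)$ and $(\mathrm T_q)$, then
$K_{p,q}(a)\ls1$.
\end{proposition}

\begin{proof}
Let $r\in\{p,q\}$. By Lemmas \ref{block} and \ref{weak}, and since $r\ge q$,
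$$\int(\beta^*)^rd\mu_r\sim\sum_m2^{mr}\mu_r(\Omega_m)
\ls\sum_m\|w\beta^{[m]}\|^r_{r,q}
\le\int\Big(\sum_mA_q(w\beta^{[m]})^q\Big)^{r/q}\ls\|w\beta\|^r_{r,q}.$$
Now apply Lemma \ref{two}.
\end{proof}

\begin{proposition}\label{suf2}
If $p<q$ and $a$ satisfies $(\mathrm T_p)$ and {\rm(P)}, then $K_{p,q}(a)\ls1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that, if $\beta$ is supported on the boxes contained in $Q$
and $A_q(w\beta)\le\lambda$ everywhere, then
\begin{equation}\label{atom}
\|a\beta^*\|^p_{p,q}+\|a\beta^\sq\|^p_{p,q}\ls\lambda^p|Q| .
\end{equation}
We may take $\lambda=1$. Put $X_m:=\mu^{2^m}(\Omega_m)$ and $X:=\sum_mX_m$. The sum is
finite, because $X_m\le2^{mp}\rho_{p,Q}|Q|$ and $\Omega_m$ is empty for large $m$.

Split $\Omega_m$ according to the tops $R$ of $\Omega_{m-1}$, which lie in $Q$. The
$2^m$-critical tops contribute at most
$\sum_{R\in\mathcal C_m(Q)}\rho_R(2^m)|R|$ to $X_m$. For each of the other tops, apply
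Lemma \ref{local}(i) to the restriction of $\beta^{[m]}$ to $\{J\subseteq R\}$. By
Lemma \ref{block} and \eqref{grow},
$$X_m\le\sum_{R\in\mathcal C_m(Q)}\rho_R(2^m)|R|+2^{q+1}\theta X_{m-1}
+C\|w\beta^{[m]}\|^q_{q,q}.$$
Since $2^{q+1}\theta=1/2$, condition (P) and Lemma \ref{block} give $X\ls|Q|$.

For any numbers $Y_m\ge0$, separating the terms with $Y_m>1$ shows that
$(\sum_mY_m^q)^{p/q}\le1+\sum_m\psi(Y_m)$. Take $Y_m=2^mF_{\Omega_m}$ and integrate
over $Q$. By \eqref{level} and \eqref{mu1}, $\|a\beta^*\|^p_{p,q}\ls|Q|+X\ls|Q|$.
The hypothesis is unaffected by changes of signs, so Khintchine's inequality gives
the bound for $\beta^\sq$.

\textbf{Step 2.} Let $\beta$ be general. Put
$\omega_J:=(\sum_{J'\supseteq J}|w_{J'}\beta_{J'}|^q)^{1/q}$. If $\omega_J>0$, let
$l(J)$ be the integer $l$ with $2^l<\omega_J\le2^{l+1}$. Let $\beta^l$ be the
restriction of $\beta$ to $\{l(J)=l\}$. Apply \eqref{atom}, with $\lambda=2^{l+1}$, in
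each maximal box with $\omega_Q>2^l$. This gives
\begin{equation}\label{atoms}
\sum_l\Big(\|a(\beta^l)^*\|^p_{p,q}+\|a(\beta^l)^\sq\|^p_{p,q}\Big)
\ls\sum_l2^{lp}\big|\{A_q(w\beta)>2^l\}\big|\ls\|w\beta\|^p_{p,q}.
\end{equation}
Put $G:=\max_l(\beta^l)^*$. Since $p<q$, \eqref{atoms} implies
$\|aG\|_{p,q}\ls\|w\beta\|_{p,q}$.

If $p\le2$, then $(\beta^\sq)^p\le\sum_l((\beta^l)^\sq)^p$. The triangle inequality
in $\ell^{q/p}$ and \eqref{atoms} give $\|a\beta^\sq\|_{p,q}\ls\|w\beta\|_{p,q}$. So
\eqref{wsq} holds with $r=p$, by \eqref{cheb}. If $p>2$, it holds by Lemma
\ref{weak}. In both cases \eqref{wmax} holds with $r=p$.

\textbf{Step 3.} Let $\gamma^m$ be the restriction of $\beta$ to those
$J\in\Omega_{m-1}\setminus\Omega_m$ for which $l(J)>l(Q)$, where $Q$ is the top of
$\Omega_{m-1}$ containing $J$. Put $\Omega_m':=\{(\gamma^m)^*>2^{m-2}\}$. We claim that
\begin{equation}\label{claim}
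I\in\Omega_m\ \text{ and }\ G_I\le2^{m-3}\quad\Longrightarrow\quad I\in\Omega'_m .
\end{equation}
Let $P\subseteq Q$ be the tops of $\Omega_m$ and $\Omega_{m-1}$ containing $I$. Let
$\alpha$ be the restriction of $\beta$ to $\{P\subseteq J\subseteq Q\}$. By
\eqref{seg}, $\alpha^*_I>2^{m-1}$. On the boxes $J\supsetneq I$ we have
$\alpha=\alpha'+\gamma^m$, where $\alpha'$ is the restriction of $\beta^{l(Q)}$ to
$\{P\subseteq J\subseteq Q\}$. By \eqref{seg} again,
$(\alpha')^*_I\le2G_I\le2^{m-2}$. This proves \eqref{claim}.

Thus, if $2^m<\beta_I^*\le2^{m+1}$, then $\beta^*_I\le16G_I$ or $I\in\Omega_m'$. So
$A_q(a\beta^*)^q\ls A_q(aG)^q+\sum_m(2^mF_{\Omega_m'})^q$. Raise this to the power
$p/q<1$, integrate, and use Step 2:
$$\|a\beta^*\|^p_{p,q}\ls\|aG\|^p_{p,q}+\sum_m2^{mp}\mu_p(\Omega_m')
\ls\|w\beta\|^p_{p,q}+\int\sum_mA_q(w\gamma^m)^p .$$
Fix a point $y$. For each $m$ with $A_q(w\gamma^m)(y)\neq0$, let $l_m$ be the largest
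value of $l(J)$ among the $J\ni y$ with $\gamma^m_J\ne0$. Then
$A_q(w\gamma^m)(y)\le2^{l_m+1}$ and $2^{l_m}<A_q(w\beta)(y)$. Let $m<m'$ be two such
indices, and let $Q'\ni y$ be a top of $\Omega_{m'-1}$. A box $J\ni y$ with
$\gamma^m_J\ne0$ is not in $\Omega_m\supseteq\Omega_{m'-1}$, so it contains $Q'$.
Hence $l_m\le l(Q')<l_{m'}$. The $l_m$ are therefore distinct, and
$\sum_mA_q(w\gamma^m)^p\ls A_q(w\beta)^p$. This completes the proof.
\end{proof}

\subsection{Necessary Conditions}\label{nec}

\begin{lemma}\label{leng}
If $1<r<p$, then $K_{r,q}(a)\ls K_{p,q}(a)$.
\end{lemma}

\begin{proof}
Let $K:=K_{p,q}(a)\in(0,\infty)$, and let $\omega_J$ be as in the preceding proof. For
$x>0$, let $\gamma$ be the restriction of $\beta$ to $\{\omega_J\le x\}$. Then
$A_q(w\gamma)\le\min\{A_q(w\beta),x\}$, and $A_q(a\beta^*)=A_q(a\gamma^*)$ at all
points where $A_q(w\beta)\le x$. Hence
$$\big|\{A_q(a\beta^*)>Kx\}\big|\le\big|\{A_q(w\beta)>x\}\big|
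+x^{-p}\int\min\{A_q(w\beta),x\}^p .$$
Integrate against $x^{r-1}dx$.
\end{proof}

\begin{proposition}\label{nec1}
Let $r\in(1,\infty)$. If $K:=K_{r,q}(a)$ is small enough, then $a$ satisfies
$(\mathrm T_r)$.
\end{proposition}

\begin{proof}
Condition \eqref{Ta} follows from \eqref{one}. Let $\beta$ be finitely supported on
$\{J\subseteq Q\}$. Then $\beta^*$ and $\beta^\sq$ vanish outside $\ct(Q)$, which has
measure $\rho_{r,Q}|Q|$. Their weak $L^r(\mu_r)$ norms are $\ls K\|w\beta\|_{r,q}$, by
\eqref{cheb} and \eqref{trsq}. Therefore, for $0<s<r$,
$$\int\big[(\beta^*)^s+(\beta^\sq)^s\big]d\mu_r
\ls K^s\|w\beta\|_{r,q}^s(\rho_{r,Q}|Q|)^{1-s/r}.$$
Take $s=1$ and use $\int\beta^\circ d\mu_r=\sum\beta_J\delta_{r,J}|J|$. Lemma
\ref{dual} gives $\|\delta_r/w\|_{r',q';Q}\ls K(\rho_{r,Q}|Q|)^{1/r'}$. If $r>2$, take
$s=2$ and use $\int(\beta^\sq)^2d\mu_r=\sum\beta_J^2\rho_{r,J}|J|$. Lemma \ref{dual},
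with exponents $r/2$ and $q/2$ and with $d=(w\beta)^2$, gives
$\|\rho_r/w^2\|_{\wz r,\wz q;Q}\ls K^2(\rho_{r,Q}|Q|)^{1/\wz r}$.
\end{proof}

\begin{proposition}\label{nec2}
Let $p<q$. If $K:=K_{p,q}(a)$ is small enough, then $a$ satisfies {\rm(P)}.
\end{proposition}

\begin{proof}
All $\rho_J(t)$ are finite by \eqref{one}. Fix a finite set $\cf$ of pairs $(R,m)$
such that $R$ is $2^m$-critical, and put $x_{R,m}:=\rho_R(2^m)|R|>0$. For a box $Q$,
let $\cf(Q)$ consist of the pairs $(R,m)\in\cf$ with $R\subseteq Q$ and with $R$
maximal among these for the given $m$. Put $X(Q):=\sum_{\cf(Q)}x_{R,m}$. It suffices
to prove that $X(Q)\le|Q|$ for all $Q$ and all $\cf$.

Suppose this fails. Only finitely many boxes have $X(Q)>0$, so we can choose a
minimal $Q$ with $X(Q)>|Q|$. Then
\begin{equation}\label{min}
X(P)\le|P|\qquad\text{for all }P\subsetneq Q .
\end{equation}

\textbf{Step 1. Selection of pairs.} Let $\Lambda_m$ be the union of the tents
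$\ct(R')$ over all $(R',m')\in\cf(Q)$ with $m'\ge m$. Let $L$ be a positive integer.
Call $(R,m)\in\cf(Q)$ \emph{good} if
$$\mu^{2^m}\big(\ct(R)\cap\Lambda_{m+L}\big)\le\tfrac\theta4x_{R,m}.$$
By \eqref{grow}, the sum of $x_{R,m}$ over the other pairs is at most
$$\frac4\theta\sum_m\mu^{2^m}(\Lambda_{m+L})
\le\frac4\theta\sum_{i\ge L}2^{-ip}X(Q).$$
Fix $L$, depending only on $p$ and $q$, so that this is at most $X(Q)/2$. Then there
is a family $\cf_0$ of good pairs, with all $m$ in one residue class modulo $L$, such
that
$$X_0:=\sum_{\cf_0}x_{R,m}\ge X(Q)/(2L).$$
If $(R,m)$ is good, then $R$ is not contained in a top of $\Lambda_{m+L}$. So every
such top that meets $R$ lies strictly inside $R$.

\textbf{Step 2. A test sequence.} For $(R,m)\in\cf_0$, let $\beta^{R,m}$ be given by
Lemma \ref{local}(ii) with $t=2^m$. Put
\begin{align*}
\Omega_{R,m}&:=\big\{(\beta^{R,m})^*+(\beta^{R,m})^\sq>c_02^m\big\}\subset\ct(R),
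\qquad \ch_{R,m}:=\Omega_{R,m}\setminus\Lambda_{m+L},\\
\ck_{R,m}&:=\{J\subseteq R:\ J\text{ is not contained in a top of }\Lambda_{m+L}\}.
\end{align*}
Distinct values of $m$ in $\cf_0$ differ by at least $L$. Hence the sets $\ck_{R,m}$
are pairwise disjoint, and so are the sets $\ch_{R,m}$. Define
$\beta:=\sum_{\cf_0}\beta^{R,m}\one_{\ck_{R,m}}$. Then $\|w\beta\|^q_{q,q}\le2X_0$.

If $I\in\ch_{R,m}$, then every $J$ with $I\subsetneq J\subseteq R$ lies in
$\ck_{R,m}$. By \eqref{seg}, $2\beta^*_I+\beta^\sq_I>c_02^m$. Put
$Y_{R,m}:=2^mF_{\ch_{R,m}}$ and $Y:=(\sum_{\cf_0}Y_{R,m}^q)^{1/q}$. By \eqref{trace},
\eqref{trsq} and H\"older's inequality on $Q$,
\begin{equation}\label{up}
\int Y^p\ls K^p\|w\beta\|^p_{p,q}\ls K^p|Q|^{1-p/q}X_0^{p/q}.
\end{equation}

\textbf{Step 3. A lower bound.} The function $s\mapsto\psi(s^{1/q})=\min\{s,s^{p/q}\}$
is subadditive. So \eqref{mu1} and goodness give
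$$\tfrac\theta4x_{R,m}\le\mu^{2^m}(\Omega_{R,m})
-\mu^{2^m}\big(\ct(R)\cap\Lambda_{m+L}\big)\le\int\psi(Y_{R,m})\le x_{R,m}.$$
Put $Z_m:=\sum_{R:\,(R,m)\in\cf_0}\psi(Y_{R,m})$ and $Z_{>m}:=\sum_{m'>m}Z_{m'}$.
The terms of $Z_m$ have disjoint supports.

Let $(R,m)\in\cf_0$. In $R$, the function $Z_{>m}$ vanishes outside the tops $P$ of
$\Lambda_{m+L}$. On each such $P\subsetneq R$ the function $Z_m$ is constant, since
$\ch_{R,m}$ contains no box strictly inside $P$. The pairs of $\cf_0$ that contribute
to $Z_{>m}$ on $P$ belong to $\cf(P)$. So $\int_PZ_{>m}\le|P|$ by \eqref{min}, and
$Z_{>m}\le2$ on at least half of $P$. Consequently
$$\int Z_m\le2\int Z_m\one_{\{Z_{>m}\le2\}} .$$
At a given point, let $m_0$ be the least index occurring in $\cf_0$ with
$Z_{>m_0}\le2$. Since $\psi(s)\le s^p$ and $\psi(s)\le s^q$,
$$\sum_mZ_m\one_{\{Z_{>m}\le2\}}=Z_{m_0}+Z_{>m_0}\le Y^p+2Z_{>m_0}^{p/q}\le3Y^p .$$
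Therefore $\frac\theta4X_0\le6\int Y^p$. Together with \eqref{up}, this gives
$X(Q)\le2LX_0\ls K^{pq/(q-p)}|Q|$. For small $K$ this contradicts $X(Q)>|Q|$.
\end{proof}

\subsection{Proofs of the Characterizations}

\begin{proof}[Proof of Theorems \ref{tr} and \ref{main}]
Admissibility implies $K_{p,q}(a)\le C$ by Propositions \ref{suf1} and \ref{suf2}.
The converse follows from Propositions \ref{nec1} and \ref{nec2}, with Lemma
\ref{leng} supplying $(\mathrm T_q)$ when $p>q$. Since $K_{p,q}$ is homogeneous in $a$,
we get $K_{p,q}(a)\sim[a]_{p,q,w}$. This proves Theorem \ref{tr}. Theorem \ref{main}
now follows from Lemma \ref{form} and Proposition \ref{red}.
\end{proof}

Below we use the Burkholder--Gundy inequality \cite{Bu}. In view of \eqref{basic},
it gives
\begin{equation}\label{bg}
\Big\|\sup_I\beta_I^*\one_I\Big\|_{L^r}\ls\|\beta\|_{r,2}\qquad(1<r<\infty).
\end{equation}

\begin{proof}[Proof of Corollary \ref{b0}]
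We first show that, for $w=1$, $q\le2$ and all $p$,
\begin{equation}\label{easy}
K_{p,q}(a)\sim\sup_Q\la F_Q^q\ra_Q^{1/q}.
\end{equation}
By the John--Nirenberg inequality for Carleson sequences
\cite[Corollary 5.7]{FJ}, the numbers $\sup_Q\rho_{r,Q}^{1/r}$, $0<r<\infty$, are
mutually comparable. So \eqref{one} gives the lower bound. Conversely, let the
right side of \eqref{easy} be $1$. Then $\mu_r(\Omega_m)$ is at most a constant times
the volume of the union of the tops of $\Omega_m$. By \eqref{bg},
$$\sum_m2^{mr}\mu_r(\Omega_m)\ls\|\beta\|^r_{r,2}\le\|\beta\|^r_{r,q}.$$
For $p\ge q$ apply Lemma \ref{two}. For $p<q$ raise \eqref{level} to the power $p/q$
and integrate. This proves \eqref{easy}.

Now let $q>2$, and apply \eqref{easy} with $(p',q')$ in Proposition \ref{red}. With
Theorem \ref{tr} this gives the norm formula, and with Lemma \ref{leng} the embedding.
For the last assertion, the Carleson condition implies $\sup_Q\rho_{r,Q}<\infty$.
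The left sides of \eqref{Tb} and \eqref{Tc} are homogeneous in $a$ of degree greater
than $r$. Hence any finite constants are removed on dividing $a$ by a large number.
\end{proof}

\subsection{Proofs for the Examples}

For $N\ge1$, let $H_N$ be the norm of $((1+k)^{-b})_{0\le k<N}$ in
$\ell^{1/\varkappa}$ if $q>2$, and in $\ell^\infty$ if $q\le2$. Then, for $w$ as in
\eqref{w},
\begin{equation}\label{gen}
K_{p,q}(\one_{\cd_N})\sim H_N .
\end{equation}
The upper bound follows from \eqref{bg}, applied to $\beta$ restricted to $k(J)<N$,
and H\"older's inequality. For the lower bound, apply \eqref{trsq} to sequences that
are supported in one unit cube and depend only on $k(J)$.

\begin{proof}[Proof of Theorem \ref{expo}]
By duality we may assume $q\ge2$. Put $f(x):=e^{i\xi\cdot x}$ and
$N:=\lceil n\log_2(2+|\xi|)\rceil\sim\ell$. The number $|\wh f_J|$ depends only on
$k(J)$, and $|\wh f_J|\ls2^{-|k(J)-N|/n}$. For small boxes this follows from the
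Lipschitz bound, and for large boxes from integration in a direction $\nu$ with
$|\xi_\nu|$ maximal. If $|\xi_\nu|\ge2$, choose $j$ with
$2^{-j}|\xi_\nu|\in(1/2,1]$. Direct computation gives $|\wh f_J|\gtrsim1$ for
$k(J)=nj+\nu-1$, which is $N+O(1)$. If $|\xi_\nu|<2$, the lower bound
$\|f\|_\infty=1$ suffices.

By \eqref{gen}, the two trace constants in Proposition \ref{red} are therefore, up
to the term $\|f\|_\infty$, comparable with $N^bH_N$ and $N^{\max\{-b,0\}}$. Finally,
$N^bH_N$ is comparable with $N^\varkappa$ if $b<\varkappa$, with
$[N\ln(1+N)]^\varkappa$ if $b=\varkappa$, and with $N^b$ if $b>\varkappa$.
\end{proof}

In the remaining proofs $b=0$. For $q>2$ we then have $H_N=N^\varkappa$. Let $E_{N,L}$
be the set of $y\in[0,1)^n$ such that $y\in J_+$ whenever $y\in J$ and
$N\le k(J)<N+L$. It has measure $2^{-L}$.

\begin{proof}[Proof of Theorem \ref{sets}]
Let $f:=\one_{E_{N,L}}$. Then $|\wh f|=\sum_{i=0}^{L-1}2^{i-L}a^i$, where $a^i$ is
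the indicator of the boxes of $\cd_{N+i}$ contained in $E_{N,i}$. Each
$R\in\cd_N$ in $[0,1)^n$ contains exactly one of these boxes, say $I$, and
$|I|=2^{-i}|R|$. We claim that
\begin{equation}\label{ai}
2^{-i/p}N^\varkappa\ls K_{p,q}(a^i)\ls1+2^{-i/p}N^\varkappa .
\end{equation}
For the lower bound use \eqref{trsq} with $\beta_J=1$ for $J\subseteq[0,1)^n$,
$k(J)<N$. For the upper bound write $\beta=\beta'+\beta''$, where $\beta'$ is the
part with $k(J)<N$. Since $(\beta')^*_I=(\beta')^*_R$, \eqref{gen} gives
$\|a^i(\beta')^*\|_{p,q}\ls2^{-i/p}N^\varkappa\|\beta\|_{p,q}$. Also
$|\beta_J||J|^{1/p}\le\|\beta\|_{p,q;R}$ for $J\subseteq R$. Summing a geometric
series gives $(\beta'')^*_I|I|^{1/p}\ls\|\beta\|_{p,q;R}$. Taking $p$-th powers and
summing over $R$ proves \eqref{ai}.

It follows that $1+K_{p,q}(|\wh f|)\sim1+2^{-L/p}N^\varkappa$. Moreover,
$\sum_J|\wh f_J|\one_J\le1$. Choose $N_L$ with $N_L^\varkappa\sim2^{L/p_0}$. Place
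translates of the sets $E_{N_L,L}$, $L\ge1$, in distinct unit cubes, and let $E$ be
the interior of their union. By Corollary \ref{b0} and Theorem \ref{tr}, $\one_E$ is
a multiplier if and only if $\sup_L2^{L/p_0-L/p}<\infty$, that is, $p\le p_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}]
We may assume $q>2$. We have $|\wh f_J|\le\epsilon_{k(J)}$ for a nonincreasing
sequence $\epsilon\in\ell^{q'}$. So the Carleson condition holds, and
$\epsilon_k\ls(1+k)^{-1/q'}$. By monotonicity of $\beta^*$ and \eqref{gen}, the part
of $|\wh f|$ with $2^i\le k(J)<2^{i+1}$ has trace constant
$\ls2^{i(1/q-1/q')}2^{i\varkappa}=2^{-i\varkappa}$. This is summable in $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
The three cases give equal spaces, by Lemma \ref{form} and $F^0_{p,2}=L^p$.
Conversely, the multiplier spaces are Banach spaces embedded in $L^\infty$. If two of
them coincide, their norms are equivalent by the closed graph theorem. After
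dualizing we may assume $q_1,q_2\ge2$. Theorem \ref{expo} gives $q_1=q_2$. If this
value exceeds $2$, Theorem \ref{sets} gives $p_1=p_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{needP}]
Fix $L\ge1$, and let $m_0$ be large in terms of $L$. For $m\ge m_0$ put $N_m:=2^m$
and $B_m:=E_{N_m-L,L}$. These sets are independent in $[0,1)^n$. Define
$a_I:=2^{L/p}N_m^{-\varkappa}$ if $I\in\cd_{N_m}$ and $I\subseteq B_m$, and $a_I:=0$
otherwise. For large $m_0$ we have $\sum_Ia_I\one_I\le1$.

For $J\subseteq[0,1)^n$, let $m=m(J)\ge m_0$ be the least index with $N_m>k(J)$. Then
$$N_m^{-\varkappa p}\ls\rho_{p,J}\ls2^LN_m^{-\varkappa p}.$$
Except in the $L$ generations $N_m-L\le k(J)<N_m$, we even have
$\rho_{p,J}\ls N_m^{-\varkappa p}$ and $\delta_{p,J}=0$. Let $m=m(Q)$. If $m_0$ is large
enough, then $\rho_{p,Q}\ls1$ and
$$\|\delta_p\|^{p'}_{p',q';Q}\ls\big(L2^LN_m^{-\varkappa p}\big)^{p'}|Q|
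\ls\rho_{p,Q}|Q| .$$
If $p>2$, then, because $\varkappa\wz q=1/2$,
$$\sum_{J\subseteq Q}\rho_{p,J}^{\wz q}\one_J
\ls\sum_{j\ge m}\big(N_j+L2^{L\wz q}\big)N_j^{-p/2}\ls N_m^{1-p/2}.$$
The power $\wz p/\wz q$ of the right side is $N_m^{-\varkappa p}\ls\rho_{p,Q}$. Hence
$a/C$ satisfies $(\mathrm T_p)$ for some $C\ge1$ independent of $L$.

Now let $\beta_J:=N_m^{-1/q}$ if $J\subseteq[0,1)^n$, $N_m/2\le k(J)<N_m$ and
$m_0\le m<m_0+2^L$. Let $\beta_J:=0$ otherwise. Then $\|\beta\|_{p,q}\le2^{L/q}$, and
$\beta^\sq_I\gtrsim N_m^\varkappa$ for these $m$ and all $I\in\cd_{N_m}$ in $[0,1)^n$.
The union of the corresponding $2^L$ sets $B_m$ has measure at least $1-1/e$. So
$\|a\beta^\sq\|_{p,q}\gtrsim2^{L/p}$, and \eqref{trsq} gives
$K_{p,q}(a)\gtrsim2^{L(1/p-1/q)}$.

Place the functions $C^{-1}\sum_Ia_Ih_I$, $L\ge1$, in distinct unit cubes. Their sum
$f$ has the stated properties and $K_{p,q}(|\wh f|)=\infty$. By Proposition
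\ref{red}, it is not a multiplier.
\end{proof}

\end{document}
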